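# Unit-gain $\mathcal{PT}$-symmetric soliton switch with arbitrarily low power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniform $\mathcal{PT}$-symmetric Kerr coupler of any given length can switch a soliton with an efficiency as close to 100% as desired and at an arbitrarily low input power. The switched pulse keeps its shape and energy. The device works near the exceptional point, and we show that this is necessary in the unbroken regime. We also obtain a lower bound on the critical power, whose exponent is attained by an exact continuous-wave switch.

---

Couplers with gain in one core and an equal loss in the other have been a standard setting for parity-time ($\mathcal{PT}$) symmetric optics since their experimental realization [1]. Their ability to lower the switching power of a continuous wave (CW) was noticed early [2]. It was later traced to nonlinear symmetry breaking, which locks the light into the amplifying core [3,4]. Linear switches controlled by the gain have also been optimized with the help of the exceptional point [5]. For pulsed signals, solitons are preferred because they switch as a whole [6,7], and the solitons and breathers of the $\mathcal{PT}$ coupler are well studied [8,9]. Govindarajan, Sarma and Lakshmanan [10] found numerically that a $\mathcal{PT}$ coupler of length $2\pi$ steers solitons with almost 99.99% efficiency above a critical power $P_{cr}=1.34$, while amplifying them more than a thousandfold. At a special value of the gain they reported $P_{cr}=0.0107$. Later numerical and variational studies [11–13] gave $P_{cr}=0.30$ for a saturable medium [11] and $P_{cr}\approx0.42$ for femtosecond pulses [12]. These works leave open how low the power can be when both states of the switch must be clean, and whether the pulse can be routed without being amplified and reshaped.

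In this Letter we prove that the model of Ref. [10] has no power floor for clean, shape-preserving soliton switching. Our mechanism does not break the symmetry. Near the exceptional point the bar and cross states lie very close together in the beat cycle, and a small nonlinear delay of the beat exchanges them. We then bound the critical power from below for every coupler in the unbroken regime.

The envelopes in the two cores obey [8,10]

$$
\begin{aligned}
i\partial_\zeta\Psi_1+\tfrac12\partial_\tau^2\Psi_1+|\Psi_1|^2\Psi_1+\kappa\Psi_2&=i\Gamma\Psi_1,\\
i\partial_\zeta\Psi_2+\tfrac12\partial_\tau^2\Psi_2+|\Psi_2|^2\Psi_2+\kappa\Psi_1&=-i\Gamma\Psi_2,
\end{aligned}\tag{1}
$$

where $\zeta$ is the distance, $\tau$ the retarded time, $\kappa$ the coupling and $\Gamma$ the gain/loss coefficient. Solutions with data in the Sobolev space $H^1(\mathbb R)$ exist for all $\zeta$ [14]. We take $0\le\Gamma<\kappa$, and call the device type 1 or type 2 according as the input enters the amplifying or the lossy core. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the $L^2$ norm and inner product, and put $P_j=\|\Psi_j\|^2$. The transmissions are $T_j=P_j/(P_1+P_2)$ at the device length $\zeta=L_c$. The critical power $P_{cr}$ is the least input peak power at which $T_1=T_2$.

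Define

$$
\Omega=\sqrt{\kappa^2-\Gamma^2},\qquad \cos\theta=\frac\Gamma\kappa,\qquad \delta=\tan\frac\theta2=\sqrt{\frac{\kappa-\Gamma}{\kappa+\Gamma}} .
$$

The conventional coupler has $\theta=\pi/2$, and the exceptional point is $\theta=0$. The substitution $\Psi_1=a+\delta b$, $\Psi_2=i(a-\delta b)$ turns Eq. (1) exactly into

$$
\begin{aligned}
a_\zeta&=\tfrac i2a_{\tau\tau}+\Omega b+i|a|^2a+i\delta^2\left(2|b|^2a+b^2a^*\right),\\
b_\zeta&=\tfrac i2b_{\tau\tau}-\Omega a+i\left(2|a|^2b+a^2b^*\right)+i\delta^2|b|^2b .
\end{aligned}\tag{2}
$$

The linear part now consists of dispersion and a real rotation of $(a,b)$ through the angle $s=\Omega\zeta$. Hence a type 1 coupler has, in the linear limit and for any pulse,

$$
T_1^{\rm lin}=\frac{\sin^2(\Omega L_c+\theta)}{\sin^2(\Omega L_c+\theta)+\sin^2(\Omega L_c)} .\tag{3}
$$

Equation (3) explains the lowest critical powers of Ref. [10], where $\kappa=1$. The value $0.0107$ was obtained at $(\Gamma,L_c)=(0.7243,2\pi)$, and the value $0.035$ at $(0.676,\pi/2)$. At both points $T_1^{\rm lin}$ is within $10^{-3}$ of $1/2$. These couplers already share the energy equally at zero power, so they have no clean low-power state. The design with $P_{cr}=1.34$ and $\Gamma=0.5$ does switch between the ports, with a low-power crosstalk $T_1^{\rm lin}\approx7\%$.

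We instead choose $\Omega L_c=n\pi$ with integer $n$, so that $T_1^{\rm lin}=1$ exactly. By Eq. (3), the cross state then lies only an angle $\theta$ earlier in the beat cycle. Our design involves the constant

$$
c=\frac{41}{153\,\mu},\qquad \mu=\sum_{j\ \rm odd}\frac{4(2j+1)}{j(j+1)\,[\,j(j+1)-2/3\,]} .\tag{4}
$$

The first term of the sum is $9/2$. Since $\sum_{j\,\rm odd}[j^{-2}-(j+1)^{-2}]=\pi^2/12$, the remaining terms add up to between $\pi^2/3-3$ and $\frac{18}{17}(\pi^2/3-3)$. Thus $0.0557<c<0.0560$.

**Theorem 1.** *Fix a length $L_c$ and an inverse pulse width $\eta_s$, and put $\Lambda=\eta_s^2L_c$. Define a sequence of couplers by*

$$
\kappa-\Gamma=\sigma:=\tfrac12c\,\eta_s^4L_c,\qquad \kappa+\Gamma=\frac{n^2\pi^2}{\sigma L_c^2},\tag{5}
$$

*so that $\Omega L_c=n\pi$ and $\delta=c\Lambda^2/(2\pi n)$. For any fixed $\eta>0$, launch*

$$
\Psi_1(0,\tau)=\Psi_{\rm in}=\tfrac4{\sqrt3}\,\delta\,\eta\,\operatorname{sech}(\eta\tau),\qquad \Psi_2(0,\tau)=0 .
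$$

*Put $r=(\eta/\eta_s)^4$ and $\chi=n\pi+\eta^2L_c/2$. Then, for all sufficiently large $n$,*

$$
\begin{aligned}
\Psi_1(L_c)&=e^{i\chi}\left[(1-r)\Psi_{\rm in}+R_1\right],\\
\Psi_2(L_c)&=-ie^{i\chi}\left[\,r\,\Psi_{\rm in}+R_2\right],
\end{aligned}
\qquad \|R_{1,2}\|\le\frac{7\sqrt r}{\Lambda}\,\|\Psi_{\rm in}\| .\tag{6}
$$

*In particular, if $\Lambda>7$, the pulse with $\eta=\eta_s$ is switched to the cross port with*

$$
T_2\ge1-\frac{49}{(\Lambda-7)^2}\qquad\text{at the peak power}\qquad P_s=\frac{16}3\,\eta_s^2\,\frac{\kappa-\Gamma}{\kappa+\Gamma}.\tag{7}
$$

*Both $P_s$ and the input energy tend to zero like $1/\kappa$ as $n\to\infty$.*

The efficiency is set by $\Lambda$ and the power by $n$, so neither has to be traded for the other. For example, take $L_c=2\pi$ as in Ref. [10], and $\eta_s=11$. For large $n$, the pulse with $\eta=\eta_s$ leaves the cross port with an efficiency above 99.99%. Apart from a constant phase, it differs from the input by less than 1% in norm. The pulse with $\eta=0.3\eta_s$ leaves the bar port with an efficiency above 99.99%. Both statements remain true as $P_s\to0$. For large $\Lambda$, Eq. (6) gives the whole steering curve of this family of pulses as $T_2\simeq r^2/[r^2+(1-r)^2]$, where $r=(P/P_s)^2$ and $P$ is the input peak power.

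To prove the theorem we first average over the beats. Barashenkov *et al.* [9] derived second-order averaged equations formally for small breathers at fixed $\theta$. Their work contains the soliton and the two linear operators used below. Rigorous leading-order averaging is known for the conservative system [15]. Here $\theta$ vanishes together with the beat period, and the output is as small as the first correction to the averaged field. We therefore need that correction together with an error bound. Write $N(U)=|U|^2U$ and $N'(U)V=2|U|^2V+U^2V^*$.

**Lemma.** *Fix $L_c,\sigma>0$ and a profile $A_0$ belonging to every $H^k(\mathbb R)$. Let*

$$
\begin{aligned}
A_\zeta&=\tfrac i2A_{\tau\tau}+\tfrac{3i}4N(A), & A(0)&=A_0,\\
B_\zeta&=\tfrac i2B_{\tau\tau}+\tfrac i4N'(A)B+\tfrac1{64}|A|^4A, & B(0)&=-\tfrac{3i}{16}N(A_0),
\end{aligned}\tag{8}
$$

*and put $M=B+\frac{3i}{16}N(A)$. Suppose that $\kappa-\Gamma=\sigma$, $\Omega L_c=n\pi$, $\Psi_1(0)=2\delta A_0$ and $\Psi_2(0)=0$. Then at $\zeta=L_c$, with errors measured in $H^1$,*

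$$
\Psi_1=2(-1)^n\delta\left[A+\frac M{2\sigma}+O(n^{-1})\right],\qquad
\Psi_2=2i(-1)^n\delta\left[\frac M{2\sigma}+O(n^{-1})\right].\tag{9}
$$

*Proof.* The one-dimensional cubic Schrödinger equation is globally well posed and preserves Sobolev regularity [16], and the equation for $B$ is linear. Hence $A$, $B$ and their $\zeta$-derivatives are bounded in every $H^k$ on $[0,L_c]$.

Let $\varepsilon=1/\Omega$, so that $\delta=\sigma\varepsilon$. Set $a=U\sin s+V\cos s$ and $b=U\cos s-V\sin s$. By Eq. (2), $Z=(U,V)$ satisfies

$$
Z_\zeta=\tfrac i2Z_{\tau\tau}+F(s,Z)+\delta^2G(s,Z),\qquad Z(0)=(A_0,\ \varepsilon\sigma A_0).\tag{10}
$$

Here $F$ and $G$ are cubic polynomials in $Z$ and $Z^*$ whose coefficients are fixed $\pi$-periodic functions of $s$. Up to terms at least quadratic in $V$,

$$
F=i\big(fN(U)+kN'(U)V,\ \ mN(U)+hN'(U)V\big),
$$

where

$$
\begin{aligned}
f&=\sin^4s+3\sin^2s\cos^2s=\tfrac34-\tfrac12\cos2s-\tfrac14\cos4s,\\
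h&=\sin^4s-\sin^2s\cos^2s=\tfrac14-\tfrac12\cos2s+\tfrac14\cos4s,\\
k&=2\sin s\cos^3s=\tfrac12\sin2s+\tfrac14\sin4s,\\
m&=-2\sin^3s\cos s=-\tfrac12\sin2s+\tfrac14\sin4s .
\end{aligned}
$$

The zero-mean primitives of $f-\frac34$ and $m$ are

$$
\tilde f=-\tfrac14\sin2s-\tfrac1{16}\sin4s,\qquad \tilde m=\tfrac14\cos2s-\tfrac1{16}\cos4s .
$$

Consider $Z_{\rm ap}=Z_0+\varepsilon Z_1+\varepsilon^2Z_2$ with

$$
Z_0=(A,0),\qquad Z_1=\big(i\tilde fN(A),\ \ \sigma A+B+i\tilde mN(A)\big).
$$

On treating $s$ and $\zeta$ as independent variables, the terms of order one in Eq. (10) cancel by the equation for $A$. The terms of order $\varepsilon$ cancel if

$$
\partial_sZ_2=\tfrac i2Z_{1,\tau\tau}-\partial_\zeta Z_1+F'(s,Z_0)Z_1,\tag{11}
$$

where $F'$ is the derivative with respect to $Z$.

We check that the right side has zero mean in $s$, and denote means by a bar. Its first component has zero mean because $\overline{f\tilde f}=\overline k=\overline{k\tilde m}=0$. For the second component we use

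$$
N'(A)A=3N(A),\qquad N'(A)[iN(A)]=i|A|^4A,\qquad \overline{m\tilde f}+\overline{h\tilde m}=\tfrac7{128}-\tfrac9{128}=-\tfrac1{64}.
$$

Its mean is therefore

$$
\left[\tfrac i2\partial_\tau^2-\partial_\zeta+\tfrac i4N'(A)\right](\sigma A+B)+\tfrac1{64}|A|^4A,
$$

which vanishes by Eq. (8). So Eq. (11) has a periodic solution $Z_2$ that vanishes at $s=0$. It is bounded in every $H^k$, as is its $\zeta$-derivative.

Since $\tilde f(0)=0$ and $\tilde m(0)=\frac3{16}$, the function $Z_{\rm ap}$ has the correct initial value. It satisfies Eq. (10) with a residual that is $O(\varepsilon^2)$ in $H^1$. The dispersive flow is unitary on $H^1$. Because $H^1$ is an algebra, $F+\delta^2G$ is Lipschitz on bounded sets, uniformly in $s$ and $\delta\le1$. Thus, as long as $\|Z-Z_{\rm ap}\|_{H^1}\le1$,

$$
\|Z-Z_{\rm ap}\|_{H^1}\le C\varepsilon^2+C\int_0^\zeta\|Z-Z_{\rm ap}\|_{H^1}\,d\zeta' ,
$$

with $C$ independent of $n$. Gronwall's inequality gives $Z-Z_{\rm ap}=O(\varepsilon^2)$ on all of $[0,L_c]$ for large $n$. At $s=n\pi$ this yields

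$$
(-1)^na=\delta A+\varepsilon M+O(\varepsilon^2),\qquad (-1)^nb=A+O(\varepsilon),\tag{12}
$$

from which Eq. (9) follows. ∎

It remains to show that, for a soliton, $M$ is a steadily growing multiple of the soliton itself plus a bounded remainder.

*Proof of Theorem 1.* Put $t=\eta\tau$, $\xi=\eta^2\zeta$ and $\phi=\operatorname{sech}t$. In the lemma we have

$$
A=\tfrac2{\sqrt3}\,\eta\,e^{i\xi/2}\phi,\qquad B=\tfrac2{\sqrt3}\,\eta^3e^{i\xi/2}(x+iy),
$$

with $x$ and $y$ real. Equation (8) becomes

$$
x_\xi=\mathcal L_+y+\tfrac1{36}\phi^5,\qquad y_\xi=-\mathcal L_-x,\qquad x(0)=0,\quad y(0)=-\tfrac14\phi^3,
$$

where

$$
\mathcal L_-=\tfrac12(1-\partial_t^2)-\phi^2,\qquad \mathcal L_+=\tfrac12(1-\partial_t^2)-\tfrac13\phi^2 .
$$

The reflectionless well $\mathcal L_-$ has the single bound state $\phi$, with eigenvalue $0$, and continuous spectrum $[\frac12,\infty)$. Hence $\mathcal L_+\ge\mathcal L_-$, and both operators are at least $\frac12$ on functions orthogonal to $\phi$. Also $\mathcal L_+=\frac13\mathcal L_-+\frac13(1-\partial_t^2)\ge\frac13$.

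Let $\psi=\mathcal L_+^{-1}\phi$. We claim that $\langle\phi,\psi\rangle=\mu$. With $\mathsf P_j$ the Legendre polynomials, the functions $e_j=\phi\,\mathsf P_j'(\tanh t)$, $j\ge1$, satisfy $(1-\partial_t^2)e_j=j(j+1)\phi^2e_j$. They are the associated Legendre functions of order one, so they are orthogonal and complete with weight $\phi^2$. They are therefore also orthogonal and complete in $H^1$ for the form of $\mathcal L_+$, with

$$
\langle e_j,\mathcal L_+e_j\rangle=\frac{j(j+1)\,[\,j(j+1)-2/3\,]}{2j+1},\qquad \langle\phi,e_j\rangle=1-(-1)^j .
$$

Summing $\langle\phi,e_j\rangle^2/\langle e_j,\mathcal L_+e_j\rangle$ gives the series in Eq. (4), which proves the claim.

Now let $g=(3\phi-25\phi^3)/102$. The identities $\mathcal L_+\phi=\frac23\phi^3$ and $\mathcal L_+\phi^3=-4\phi^3+\frac{17}3\phi^5$ give $\mathcal L_+g=\phi^3-\frac{25}{18}\phi^5$. The integrals of $\phi^2,\phi^4,\phi^6,\phi^8$ are $2,\frac43,\frac{16}{15},\frac{32}{35}$, so

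$$
\langle g,\phi\rangle=-\tfrac{41}{153},\qquad \langle g,\mathcal L_+g\rangle=\tfrac{146}{3213}.
$$

By the definition of $c$, the function $y_0=g+c\psi$ is orthogonal to $\phi$. Put

$$
X=x+c\,\xi\phi,\qquad Y=y+\tfrac14\phi^3+y_0 .
$$

All source terms then cancel, leaving

$$
X_\xi=\mathcal L_+Y,\qquad Y_\xi=-\mathcal L_-X,\qquad X(0)=0,\quad Y(0)=y_0 .
$$

Differentiation shows first that $\langle Y,\phi\rangle=0$ for all $\xi$, and then that $\langle X,\psi\rangle=0$. It also shows that

$$
\langle X,\mathcal L_-X\rangle+\langle Y,\mathcal L_+Y\rangle=\langle y_0,\mathcal L_+y_0\rangle=\tfrac{146}{3213}-\tfrac{41}{153}\,c<\tfrac1{32}.
$$

If $X_\perp$ is the part of $X$ orthogonal to $\phi$, it follows that $\|X_\perp\|^2+\|Y\|^2<\frac1{16}$. In particular $\|y_0\|<\frac14$.

To recover $X$ from $X_\perp$, note that $\mathcal L_+\ge\frac13$ gives $\|\psi\|^2\le3\mu$. The squared cosine of the angle between $\phi$ and $\psi$ is thus $\mu^2/(2\|\psi\|^2)\ge\mu/6>\frac34$. As $X$ is orthogonal to $\psi$, we get $\|X\|^2\le\frac43\|X_\perp\|^2$. Consequently

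$$
M=\tfrac2{\sqrt3}\,\eta^3e^{i\xi/2}\left(-c\,\xi\phi+\rho\right),\qquad \rho=X+i(Y-y_0),\qquad \|\rho\|<\tfrac1{2\sqrt3}+\tfrac14<0.54,
$$

for every $\xi$.

At $\xi=\eta^2L_c$, the choice $2\sigma=c\eta_s^4L_c$ makes $M/(2\sigma)$ equal to $-rA$ plus a remainder. The norm of this remainder is at most

$$
\frac{0.54}{\sqrt2\,c}\,\frac{\sqrt r}\Lambda\,\|A\|<\frac{6.9\sqrt r}\Lambda\,\|A\| .
$$

Inserting this in Eq. (9) gives Eq. (6), since the $O(n^{-1})$ terms are absorbed for large $n$. Setting $r=1$ gives Eq. (7). ∎

One may also keep the pulse width fixed and vary only the power, as in Ref. [10]. Take $\eta=\eta_s$ and lower the peak power to $pP_s$, with $0<p\le1$. Conservation of mass and energy gives $\|A\|_{H^1}\le C\sqrt p$, and Gronwall's inequality applied to Eq. (8) gives $\|M\|\le Cp^{3/2}$. By Eq. (9), $\limsup_{n\to\infty}T_2\le Cp^2$, with $C$ depending only on $L_c$ and $\eta_s$. The bar state therefore persists at a fixed fraction of the switching power. For $\Lambda>14$ and large $n$, continuity in $p$ also gives $P_{cr}<P_s$.

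Next we turn to the type 2 coupler. Launch $\Psi_1(0)=0$ and $\Psi_2(0)=-2i\delta A_0$, keep $\kappa-\Gamma=\sigma$, and choose $\Omega L_c=n\pi+\theta$. The only change in $Z_1$ is that $\sigma A$ becomes $-\sigma A$. Since $\theta=2\delta+O(\delta^3)$, the extra rotation at the exit adds $2\delta A$ to $(-1)^na$, and Eq. (12) is recovered. Hence the outputs are again given by Eq. (6), with $\Psi_{\rm in}=2\delta A_0$. Weak pulses now cross to the amplifying core, while the pulse with $\eta=\eta_s$ leaves through the lossy core that it entered. The two types thus give complementary routes with the same efficiency.

We now ask how small the critical power can be for a given coupler. As Eq. (3) showed, the answer must involve the low-power imbalance $D=|T_1^{\rm lin}-T_2^{\rm lin}|$.

**Theorem 2.** *(a) Let $0\le\Gamma<\kappa$. Let the input to either core be a CW, or an $H^1$ pulse with nonnegative Fourier transform, such as a sech or a Gaussian of any width. Then*

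$$
P_{cr}L_c\ \ge\ \tfrac34\sin^2(\theta/2)\,\sqrt{D\sin\theta}.\tag{13}
$$

*(b) The resulting exponent $5/2$ in $\theta$ is optimal. For small $\theta$, the type 1 coupler with $\Omega L_c=\pi$ has $T_1^{\rm lin}=1$. It transfers a CW entirely to the cross port, with exactly unit gain, at a power $P$ given by*

$$
PL_c=8\sqrt{\pi/5}\ \theta^{5/2}\,[1+O(\theta)] .\tag{14}
$$

*Proof of (a).* Let $q^2$ be the input peak power, $z=(a,b)$ and $W=(2\pi)^{-1}\int|\hat z(\omega)|\,d\omega$. Then $|z|\le W$ and $W(0)=q/[2\sin(\theta/2)]$. For a CW, put $W=|z|$ and omit the $\tau$-integrals below.

The cubic term of Eq. (2) comes from a linear map of $z\otimes z\otimes z^*$ into $\mathbb C^2$. The two rows of this map are orthogonal, with norms $\sqrt{1+3\delta^4}$ and $\sqrt{3+\delta^4}$, so its norm is at most 2. The linear flow is unitary at each frequency. Duhamel's formula therefore gives $W\le W(0)+2\int_0^\zeta W^3d\zeta'$.

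Put $\nu=4W(0)^2L_c=q^2L_c/\sin^2(\theta/2)$. If $\nu\ge1$, the required bound is immediate. Otherwise $W^2\le W(0)^2/[1-4W(0)^2\zeta]$, and $I=2\int_0^\zeta W^2d\zeta'$ satisfies $e^I\le(1-\nu)^{-1/2}$. Let $z_{\rm lin}$ be the linear solution with the same input $z_0$. The same formula in $L^2$ gives

$$
\|z\|\le e^I\|z_0\|,\qquad \|z-z_{\rm lin}\|\le(e^I-1)\|z_0\| .\tag{15}
$$

Write $u=\Psi_1$, $w=-i\Psi_2$, $S=P_1-P_2$ and $J=\operatorname{Re}\int uw^*d\tau$. Equation (1) yields

$$
\begin{gathered}
(P_1+P_2)_\zeta=2\Gamma S,\qquad S_\zeta=2\Gamma(P_1+P_2)-4\kappa J,\\
J_\zeta=\kappa S-\int(|u|^2-|w|^2)\operatorname{Im}(uw^*)\,d\tau ,
\end{gathered}\tag{16}
$$

and so

$$
S_{\zeta\zeta}+4\Omega^2S=-32\kappa\delta^2\int\operatorname{Re}(ab^*)\operatorname{Im}(ab^*)\,d\tau .\tag{17}
$$

The quantity $\operatorname{Im}(ab^*)$ is invariant under real rotations of $z$. At each $\zeta$, the field $z_{\rm lin}$ is a scalar function of $\tau$ times a real vector. Rotating that vector onto an axis shows that $|\operatorname{Im}(ab^*)|\le|z|\,|z-z_{\rm lin}|$. Also $|\operatorname{Re}(ab^*)|\le W^2/2$.

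We solve Eq. (17) by variation of constants, using Eq. (15) and $\kappa/\Omega=(1+\delta^2)/(2\delta)$. This gives

$$
|S-S_{\rm lin}|\le4\delta(1+\delta^2)\|z_0\|^2\int_0^{L_c}W^2e^I(e^I-1)\,d\zeta=\delta(1+\delta^2)\|z_0\|^2\left(e^{I(L_c)}-1\right)^2 .
$$

The linear output energy is at least $2\delta^2\|z_0\|^2$, so $|S_{\rm lin}|\ge2D\delta^2\|z_0\|^2$. Equal sharing, $S=0$, therefore requires $e^{I(L_c)}-1\ge d:=\sqrt{D\sin\theta}$. Hence $\nu\ge1-(1+d)^{-2}\ge\frac34d$, where the last step uses concavity on $0\le d\le1$. This is Eq. (13).

*Proof of (b).* We use the known pendulum reduction of the dimer [3,17] and its reflection symmetry [4]. For a CW, $Q=2uw^*$ obeys $Q_\zeta=iS(Q-2i\kappa)$ with $Q(0)=0$. With $\Phi=\int_0^\zeta S\,d\zeta'$ we get $J=\kappa\sin\Phi$. By Eq. (16), the total power is $P+2\Gamma\Phi$ and

$$
\Phi_{\zeta\zeta}=2\Gamma P+4\Gamma^2\Phi-4\kappa^2\sin\Phi,\qquad \Phi(0)=0,\quad\Phi_\zeta(0)=P .
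$$

If $\Phi_\zeta(L_c/2)=0$, reflection about the midpoint gives $\Phi(L_c)=0$ and $S(L_c)=-P$. This is complete transfer with unit gain.

Set $P=2\Omega\sqrt\lambda\sin\theta\tan\theta$ and $\Phi=\sqrt\lambda\sin\theta\;v(s)$. Then

$$
v_{ss}+4v=4+\tfrac23\lambda v^3+O(\lambda^2\theta^2v^5),\qquad v(0)=0,\quad v_s(0)=2\tan\theta ,
$$

and the problem depends analytically on $(\theta,\lambda)$. At $\theta=\lambda=0$ the solution is $v=1-\cos2s$. To first order,

$$
v_s(\pi/2)=-2\theta-\tfrac23\lambda\int_0^{\pi/2}(1-\cos2s)^3\cos2s\,ds=-2\theta+\tfrac{5\pi}8\lambda .
$$

By the implicit function theorem, $v_s(\pi/2)$ vanishes at $\lambda=16\theta/(5\pi)+O(\theta^2)$, which gives Eq. (14). ∎

For a conventional coupler, Eq. (13) reads $P_{cr}L_c\ge\frac38\sqrt D$, whatever the coupling and the pulse width. At $L_c=2\pi$, a clean low-power state thus forces $P_{cr}>0.059$. The switch of Theorem 1 goes below this floor by an arbitrarily large factor. More generally, at fixed $L_c$ and $D>0$, the critical power can tend to zero in the unbroken regime only if the coupler approaches the exceptional point. The soliton switch has $P_s\propto\theta^2$. We have not determined whether clean switching of sech pulses can reach the CW exponent $5/2$.

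Finally, we consider the practical cost. The CW design is the milder one. For $\theta=0.1$ it needs $\kappa L_c\approx31$, and the leading term of Eq. (14) gives $PL_c\approx0.02$. The soliton design needs a device that is many dispersion lengths long, since our bound certifies 99.99% only for $\Lambda\gtrsim700$. At $L_c=2\pi$ this means pulses about eleven times shorter than those of Ref. [10]. With the fiber parameters used there and 50 fs pulses, $\Lambda=760$ corresponds to 95 m and $P_s\approx4.3\,\delta^2$ kW. An input of 8.5 W would then call for coupling and gain near $4\times10^2\ \mathrm{cm}^{-1}$, far beyond present fiber couplers. These numbers only illustrate the scaling, because our proof gives no explicit threshold for $n$. The length must also be accurate to a small fraction of $1/\kappa$. Inside the device the pulse still reaches the usual soliton power, which the coupler supplies and takes back in each beat. Amplifier noise, gain saturation and higher-order effects lie outside Eq. (1) and are not treated here.

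In conclusion, a uniform $\mathcal{PT}$-symmetric Kerr coupler of any length can route a soliton with arbitrarily small crosstalk in both states and at an arbitrarily small input power, while preserving its shape and energy. The switching power is proportional to $(\kappa-\Gamma)/(\kappa+\Gamma)$. In the unbroken regime such a reduction requires approaching the exceptional point, where the optimal law for the critical power is $P_{cr}L_c\sim\theta^{5/2}$.
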